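\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\G}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\even}{{\bar 0}}
\newcommand{\odd}{{\bar 1}}
\newcommand{\eb}{\bar e}
\newcommand{\rr}{\mathsf r}
\newcommand{\mm}{\mathsf m}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\otr}{otr}
\DeclareMathOperator{\im}{im}
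\DeclareMathOperator{\DS}{DS}

\begin{document}

\title[The supercharacter conjecture for $\mathfrak q(n)$]
{The supercharacter conjecture for $\mathfrak q(n)$ holds exactly for $n\le 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorelik, Grantcharov and Mazorchuk conjectured that every non-trivial irreducible highest weight module over the queer Lie superalgebra $\mathfrak q(n)$ has supercharacter zero. Cheng proved this for finite-dimensional modules. We prove the conjecture for $n\le 5$ and disprove it for every $n\ge 6$: the irreducible $\mathfrak q(6)$-module of highest weight $(3,0,-1,1,0,-3)$ has supercharacter $\pm2$. We also show that the even and odd parts of all non-trivial irreducible highest weight modules are isomorphic over $\mathfrak{gl}(n)$ if and only if $n\le 2$.
\end{abstract}

\subjclass[2010]{17B10}

\maketitle

\section{Introduction}

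Let $\G=\mf q(n)$ be the complex queer Lie superalgebra, so that $\G_\even\cong\gl(n)$. Fix the standard Cartan subalgebra $\h$ and Borel subalgebra $\h\oplus\mf n$, and let $\mathcal O$ be the corresponding BGG category. For $\la=(\la_1,\dots,\la_n)\in\h_\even^*$ we write $L(\la)$ for the irreducible module of highest weight $\la$, which is unique up to parity, and $\ell(\la)$ for the number of non-zero coordinates of $\la$. The supercharacter of $M\in\mathcal O$ is
\[
\sch M=\sum_\mu(\sdim M_\mu)\,e^\mu .
\]
On a weight space of non-zero weight some odd element of $\h$ acts invertibly. Hence $\sch M$ is just the integer $\sdim M_0$. The following conjecture is due to Gorelik, Grantcharov and Mazorchuk.

\begin{conjecture}[{\cite[Conjecture 2.4]{GG2}, \cite[Conjecture 1.1]{Ch}}]\label{conj}
If $\la\ne0$, then $\sch L(\la)=0$.
\end{conjecture}

Gorelik and Grantcharov \cite[2.2.1]{GG1} observed that this holds unless $\ell(\la)$ is divisible by $4$ and $L(\la)$ has the central character of the trivial module. Cheng \cite{Ch} proved it for all finite-dimensional $L(\la)$, and for all $\la$ that are not sums of distinct positive roots. Refinements in the finite-dimensional setting are studied in \cite{GSS,GS}. For each $n$ these results leave finitely many infinite-dimensional modules, for which, as far as we know, the conjecture has remained open. We decide it in every rank.

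\begin{thm}\label{thm:main}
Conjecture \ref{conj} holds for $\mf q(n)$ if and only if $n\le5$. For $\mf q(6)$ we have
\[
\sch L(3,0,-1,1,0,-3)=\pm2 .
\]
\end{thm}

The sign depends only on the choice of parity. In higher rank the failure is arbitrarily large.

\begin{cor}\label{cor:large}
If $k\ge1$ and $n\ge 6k$, then $\mf q(n)$ has a non-trivial irreducible highest weight module of supercharacter $2^k$.
\end{cor}

A stronger question, raised in \cite[2.2.1]{GG1} and recalled in \cite{Ch}, is whether $L(\la)_\even\cong L(\la)_\odd$ as $\G_\even$-modules for all $\la\neq0$. This is known when $\ell(\la)$ is odd and when $L(\la)$ is finite dimensional. We answer this question in every rank as well.

\begin{thm}\label{thm:module}
\begin{itemize}
\item[(1)] If $\ell(\la)=n$, then $L(\la)_\even\cong L(\la)_\odd$ as $\G_\even$-modules.
\item[(2)] If $n\ge3$ and $\la=(-1,1,0,\dots,0)$, then $L(\la)_\even\not\cong L(\la)_\odd$ as $\G_\even$-modules.
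\end{itemize}
Hence the two parts are isomorphic for all $\la\ne0$ if and only if $n\le2$.
\end{thm}

Both theorems are proved in Section \ref{sec:proofs}. To obtain the counterexample we restrict to $\mf q(3)\oplus\mf q(3)$. Proposition \ref{prop:shap} expresses the relevant part of the Shapovalov map through two actions of Nazarov's degenerate affine Sergeev algebra \cite{Na}, of the kind constructed by Hill, Kujawa and Sussan \cite{HKS}. This reduces the problem to a single $16$-dimensional module, which we determine in Lemma \ref{lem:structure}. The case $n=5$ uses in addition a Perelomov--Popov type formula (cf.\ \cite{GN}) and the version of the Duflo--Serganova functor studied by Gorelik and Sherman \cite{GS}.

\subsection*{Notation}
We write $\Pi$ for parity change, $\sdim U=\dim U_\even-\dim U_\odd$, and $[\ ,\ ]$ for the supercommutator. Operators on tensor products obey the usual sign rule. The irreducible $\gl(n)$-module of highest weight $\mu$ is $L^0(\mu)$. A \emph{singular vector} is a non-zero weight vector killed by $\mf n$.

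\section{Preliminaries}

Sections \ref{sec:queer}--\ref{sec:casimir} fix conventions and collect the known results that we use. In Section \ref{sec:levels} we compute the first two levels of the Shapovalov map for a maximal parabolic subalgebra.

\subsection{The queer Lie superalgebra}\label{sec:queer}
Let $V=\C^{1|1}\otimes\C^n$, with even basis vectors $v_i$ and odd basis vectors $\bar v_i$. On $\C^{1|1}$, and hence on $V$, we have the operators
\[
\kappa=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\theta=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The subalgebra $\G\subset\gl(V)$ is the set of fixed points of the involution $\sigma(X)=(-1)^{|X|}JXJ^{-1}$. We have $\str\sigma(X)=-\str X$, and we put $X^\natural=X+\sigma(X)\in\G$. If $E_{ij}$ are the matrix units of $\C^n$, then $e_{ij}=1\otimes E_{ij}$ and $\eb_{ij}=\theta\otimes E_{ij}$ form a basis of $\G$. Let $\delta_1,\dots,\delta_n$ be dual to $e_{11},\dots,e_{nn}$, and let $\rho$ be half the sum of the positive roots $\delta_i-\delta_j$, $i<j$. The odd element $\bar I=\sum_i\eb_{ii}$ commutes with $\G_\even$ and has square $\sum_ie_{ii}$. The odd trace is given by $\otr e_{ij}=0$, $\otr\eb_{ij}=\delta_{ij}$; it vanishes on $[\G,\G]$.

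Matrix transposition $X\mapsto X^{\mathsf t}$ extends to an anti-involution of $U(\G)$, regarded as an ordinary algebra. The corresponding restricted dual of $L(\la)$ is $L(\la)$ or $\Pi L(\la)$. Thus $L(\la)$ has a homogeneous non-degenerate bilinear form that is \emph{contravariant}: $(Xv,w)=(v,X^{\mathsf t}w)$. Multiplying it, without signs, by the standard form on $V$ gives such a form on $V^{\otimes d}\otimes L(\la)$.

Define an automorphism $\vartheta$ of $\gl(V)$ by $X\mapsto-X^{\mathsf t}$ for even $X$ and $X\mapsto\sqrt{-1}\,X^{\mathsf t}$ for odd $X$. It commutes with $\sigma$, and the twist of $V$ by $\vartheta$ is $V^*$. Twisting by $\vartheta^{\pm1}$ and by the longest permutation turns $L(\la)$, up to parity, into $L(\la^\dagger)$, where $\la^\dagger=(-\la_n,\dots,-\la_1)$. In particular $\sch L(\la^\dagger)=\pm\sch L(\la)$.

\subsection{Results from the literature}\label{sec:known}
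We use the following facts.
\begin{itemize}
\item[(K1)] \cite{Sv} The central characters $\chi_\la$ and $\chi_\mu$ agree if and only if $\la$ and $\mu$ leave the same multiset after deleting all zeros and as many pairs $\{a,-a\}$ as possible.
\item[(K2)] \cite{Pe} Let $\la\in\Z^n$. Then $L(\la)$ is finite dimensional if and only if $\la$ is \emph{dominant}, that is, weakly decreasing with no repeated non-zero entry. If moreover $\la_i+\la_j\ne0$ for all $i\ne j$, then
\[
\ch L(\la)=2^{\lceil\ell(\la)/2\rceil}\ch\bigl(L^0(\rho)\otimes L^0(\la-\rho)\bigr).
\]
See also \cite[Sections 2.2--2.4]{Ch}.
\item[(K3)] \cite[Theorem 1.4]{Ch} A non-trivial finite-dimensional irreducible $\G$-module has no non-zero $\G_\even$-invariants.
\item[(K4)] \cite[2.2.1]{GG1}, \cite[Proposition 3.2, Lemma 3.5]{Ch} If $\sch L(\la)\ne0$, then $4$ divides $\ell(\la)$, we have $\chi_\la=\chi_0$, and $\la$ is a sum of distinct positive roots.
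\end{itemize}

\subsection{Casimir operators}\label{sec:casimir}
The construction in this subsection is that of \cite{HKS}. Let $P=\sum_\alpha X_\alpha\otimes X^\alpha\in\gl(V)\otimes\gl(V)$ act on $V\otimes V$ as the graded flip. Equivalently, $B=\sum_\alpha\str(BX_\alpha)X^\alpha$ for all $B\in\gl(V)$. The element
\[
\Omega=\sum_\alpha X_\alpha\otimes(X^\alpha)^\natural
=\sum_{i,j}\bigl(\kappa E_{ij}\otimes e_{ji}+JE_{ij}\otimes\eb_{ji}\bigr)\in\gl(V)\otimes\G
\]
is $\G$-invariant and is fixed by $\vartheta\otimes\vartheta$. For a $\G$-module $M$ it defines an even $\G$-endomorphism $x$ of $V\otimes M$, natural in $M$. If $w=\sum_i(v_i\otimes f_i+\bar v_i\otimes g_i)$, then
\begin{equation}\label{eq:x}
xw=\sum_{i,j}v_i\otimes(e_{ji}f_j+\eb_{ji}g_j)+\sum_{i,j}\bar v_i\otimes(\eb_{ji}f_j-e_{ji}g_j).
\end{equation}
The odd operator $c=-\sqrt{-1}\,J$ supercommutes with $\G$ and anticommutes with $x$.

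In $V\otimes V\otimes M$ we number the copies of $V$ starting from the one next to $M$. Let $c_k$ be $c$ acting in the $k$th copy, and let $s$ be the graded flip of the two copies. Let $x_1$ be the operator $x$ of $M$, and $x_2$ the operator $x$ of $V\otimes M$. On $V\otimes V$ the element $\Omega=P+(1\otimes\sigma)P$ acts as $s+c_1sc_1$. Therefore, for $k\ne l$,
\begin{equation}\label{eq:rel}
\begin{gathered}
c_k^2=s^2=1,\quad c_1c_2=-c_2c_1,\quad sc_1=c_2s,\quad c_kx_k=-x_kc_k,\quad c_kx_l=x_lc_k,\\
x_1x_2=x_2x_1,\qquad x_2=sx_1s+(1+c_1c_2)s .
\end{gathered}
\end{equation}
These are the relations of the degenerate affine Sergeev algebra. On $V\otimes M$ we also write $x_1=x$ and $c_1=c$. The same definitions apply with $V^*$ in place of $V$, where $c$ is now the action of $J\in\gl(V)$ on $V^*$. Since $\vartheta(J)=-\sqrt{-1}\,J$, twisting by $\vartheta$ identifies the two constructions.

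On a module for the relations \eqref{eq:rel} on which $x_1\pm x_2$ are invertible, Nazarov's intertwiner \cite{Na} can be normalized as
\begin{equation}\label{eq:psi}
\psi=s+(x_1-x_2)^{-1}+c_1c_2(x_1+x_2)^{-1}.
\end{equation}
It satisfies
\begin{equation}\label{eq:psi2}
\psi x_k=x_l\psi,\qquad \psi c_k=c_l\psi\quad(k\ne l),\qquad
\psi^2=1-2(x_1^2+x_2^2)(x_1^2-x_2^2)^{-2}.
\end{equation}
The first two identities follow directly from \eqref{eq:rel}. They show that $\psi$, $(x_1-x_2)^{-1}$ and $c_1c_2(x_1+x_2)^{-1}$ anticommute pairwise, and then $s^2=1$ gives the third.

We include a proof of the following standard eigenvalue computation, because we need its formulas later.

\begin{lem}\label{lem:singular}
Every singular vector $w\in V\otimes L(\la)$ has weight $\la+\delta_k$ for some $k$, and then $x^2w=\la_k(\la_k+1)w$.
\end{lem}

\begin{proof}
Write $w=\sum_l(v_l\otimes f_l+\bar v_l\otimes g_l)$. The equations $e_{ij}w=\eb_{ij}w=0$ read
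\begin{equation}\label{eq:sing}
e_{ij}f_l=-\delta_{il}f_j,\quad e_{ij}g_l=-\delta_{il}g_j,\quad
\eb_{ij}f_l=-\delta_{il}g_j,\quad \eb_{ij}g_l=\delta_{il}f_j .
\end{equation}
They hold for all $i<j$. Let $k$ be the largest index with $(f_k,g_k)\ne0$. Then $\mf n$ kills $f_k$ and $g_k$, so they have weight $\la$ and $w$ has weight $\la+\delta_k$. It follows that a singular vector of this weight is determined by its $k$th component. By \eqref{eq:sing} the terms with $j<k$ cancel in the $k$th component of \eqref{eq:x}, which is therefore
\begin{equation}\label{eq:top}
(e_{kk}f_k+\eb_{kk}g_k,\ \eb_{kk}f_k-e_{kk}g_k).
\end{equation}
Performing this operation twice multiplies $(f_k,g_k)$ by $\la_k^2+\la_k$.
\end{proof}

\subsection{Levels and the Shapovalov map}\label{sec:levels}
Fix $1\le p<n$ and split $V=V_1\oplus V_2$ according to the indices $i\le p$ and $i>p$. This gives $\G=\mf u^-\oplus\mf l\oplus\mf u$, where $\mf l=\mf q(p)\oplus\mf q(n-p)$, $\mf u\subset\mf n$, and both $\mf u$ and $\mf u^-$ are abelian. Write $\la=(\mu,\nu)$ accordingly and put $L=L(\la)$. The \emph{level} $L^{(d)}$ is the eigenspace of $e_{11}+\dots+e_{pp}$ with eigenvalue $\la_1+\dots+\la_p-d$. The $\mf l$-module $T=L^{(0)}$ is irreducible, $L^{(d)}=(\mf u^-)^dT$, and no non-zero vector of $L^{(d)}$ is killed by $\mf u^d$.

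Up to parity, $T$ is a direct summand of $L(\mu)\otimes L(\nu)$, and it is the whole tensor product if $\ell(\mu)$ or $\ell(\nu)$ is even. In that case
\begin{equation}\label{eq:product}
\sch L(\mu,\nu)=\pm\sch L(\mu)\cdot\sch L(\nu)\qquad\text{if }\la_1+\dots+\la_p=0,
\end{equation}
because the zero weight space then lies in $T$.

Assume for the rest of this subsection that $T=L(\mu)\otimes L(\nu)$. Let $Z=\mathrm{Hom}(V_1,V_2)\subset\gl(V)$. It is the $\gl(V_1)\oplus\gl(V_2)$-module $V_1^*\otimes V_2$. For $d=1,2$ we identify
\[
Z^{\otimes d}\otimes T=\bigl((V_1^*)^{\otimes d}\otimes L(\mu)\bigr)\otimes\bigl(V_2^{\otimes d}\otimes L(\nu)\bigr).
\]
We write $x_k,c_k,s$ for the operators of Section \ref{sec:casimir} on the first factor and $x'_k,c'_k,s'$ for those on the second.

On $Z$ we have $\operatorname{ad}J=c+\sqrt{-1}\,c'$. The eigenspaces of $\sigma$ on $Z$ are $\mf u^-=\ker\operatorname{ad}J$ and $c'\mf u^-$. Hence $\sigma$ acts on the $k$th copy of $Z$ as $\sigma_k=-\sqrt{-1}\,c_kc'_k$. The flip of $Z\otimes Z$ is $S=ss'$. Put
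\[
G_1=\langle\sigma_1\rangle,\qquad G_2=\langle\sigma_1,\sigma_2,S\rangle,\qquad K_d=(Z^{\otimes d}\otimes T)^{G_d}.
\]
The group $G_2$ is dihedral of order $8$, and $K_d$ is the space of symmetric tensors in $(\mf u^-)^{\otimes d}\otimes T$.

\begin{prop}\label{prop:shap}
For $d=1,2$ the $\mf l$-module $L^{(d)}$ is isomorphic to $\Theta_d(K_d)$, where
\[
\Theta_1=x_1+x'_1,\qquad \Theta_2=(x_1+x'_1)(x_2+s'x'_1s').
\]
On $\Theta_2(K_2)$ we have $\sigma_1=\sigma_2=-1$ and $S=1$.
\end{prop}

\begin{proof}
For $A\in\mathrm{Hom}(V_2,V_1)$ and $B\otimes w\in Z\otimes L$ put $\langle A,B\otimes w\rangle=\str(AB)w$. Define $\rr:L\to Z\otimes L$ by $\langle A,\rr w\rangle=A^\natural w$, and let $\mm:\mf u^-\otimes L\to L$ be the action. Both are $\mf l$-homomorphisms. The maps $\mm$ and $\mm(1\otimes\mm)$ send $K_1$ and $K_2$ onto $L^{(1)}$ and $L^{(2)}$. The elements $A^\natural$ exhaust $\mf u$, so $\rr$ is injective on $L^{(1)}$ and $(1\otimes\rr)\rr$ is injective on $L^{(2)}$. On the image of the last map, $S=1$ since $\mf u$ is abelian, and $\sigma_k=-1$ since $\sigma(A)^\natural=A^\natural$ and $\str\circ\,\sigma=-\str$. It remains to compute the two composites.

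Let $\Omega_{\mf l}$ be the sum of the elements $\Omega$ for $V_1$ and $V_2$. For $B\in\mf u^-$ we have $[A^\natural,B]=[A,B]^\natural$. Invariance of the supertrace gives $\langle A,\Omega_{\mf l}(B\otimes w)\rangle=-[A,B]^\natural w$. So the identity $A^\natural Bw=(-1)^{|A||B|}BA^\natural w+[A^\natural,B]w$ becomes
\[
\rr\,\mm=(1\otimes\mm)\,S\,(1\otimes\rr)-\Omega_{\mf l}\qquad\text{on }\mf u^-\otimes L .
\]
As $\rr T=0$, we get $\rr\,\mm=-\Theta_1$ on $K_1$. For $v\in K_2$ we then get
\[
\rr\,\mm(1\otimes\mm)v=-(1\otimes\mm)\bigl(S(x_1+x'_1)+x_2+x'_2\bigr)v .
\]
Applying $1\otimes\rr$ and using $Sv=v$, we find
\begin{equation}\label{eq:level2}
(1\otimes\rr)\rr\,\mm(1\otimes\mm)v=(x_1+x'_1)\bigl(sx_1s+s'x'_1s'+x_2+x'_2\bigr)v .
\end{equation}
Now $s'v=sv$ and $c'_kv=\sqrt{-1}\,c_kv$. Hence $c'_2c'_1v=c_1c_2v$, and so $(1+c'_1c'_2)s'v=(1+c_1c_2)sv$. By \eqref{eq:rel} this says that $(sx_1s+x'_2)v=(x_2+s'x'_1s')v$. Thus \eqref{eq:level2} equals $2\Theta_2v$.
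\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:module}}\label{sec:proofs}

We begin with weights having no zero coordinate. The next lemma reflects the absence of self-extensions for such weights; for finite-dimensional modules compare \cite{GrS}.

\begin{lem}\label{lem:partial}
If $\ell(\la)=n$, then $L(\la)$ has an odd linear endomorphism $\partial$ such that $[\partial,X]=\otr X$ for all $X\in\G$.
\end{lem}

\begin{proof}
Let $E$ be the $\G$-module with an even basis vector $1$ and an odd basis vector $\xi$, where $X\cdot1=(\otr X)\xi$ and $X\xi=0$. The weight space $(E\otimes L(\la))_\la$ is a module over a non-degenerate Clifford algebra. So $\xi\otimes L(\la)_\la$ has an $\h$-stable complement $C$ in it. As $\mf nC=0$, the submodule generated by $C$ has $\la$-weight space $C$. It therefore meets the irreducible submodule $\xi\otimes L(\la)$ trivially and maps isomorphically onto the quotient $L(\la)$. Write the inverse map as $v\mapsto1\otimes v+\xi\otimes\partial v$. Its $\G$-linearity is the required identity.
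\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:module}]
(1) The even operator $\partial^2$ commutes with $\G$, so it is a scalar. For $z\in\C$ the odd operator $\bar I+z\partial$ commutes with $\G_\even$. Its square is the scalar $\sum_i\la_i+nz+z^2\partial^2$, which is non-zero for some $z$.

(2) The space $L(\la)_\la$ has dimension $(1|1)$. On it $\bar I=\eb_{11}+\eb_{22}$ is non-zero with square zero, so it kills exactly one of the two homogeneous lines. Let $v\in L(\la)_\la$. The vector $\eb_{32}v-e_{32}\eb_{22}v$ is killed by $\mf n$, hence is zero. Put
\[
w=(e_{21}e_{32}-e_{31})v,\qquad w'=(e_{21}\eb_{22}-\eb_{21})v.
\]
The commutation relations now give
\begin{gather*}
e_{12}w=e_{23}w=0,\qquad \eb_{12}w=e_{32}\bar Iv,\qquad \eb_{23}w=w',\\
e_{12}w'=-\bar Iv,\qquad \eb_{12}w'=-\eb_{22}\bar Iv .
\end{gather*}
By irreducibility, $w=0$ if and only if $\bar Iv=0$. Thus $e_{21}e_{32}-e_{31}\in U(\G_\even)$ kills the $\la$-weight space of exactly one of $L(\la)_\even$ and $L(\la)_\odd$.

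Finally, if $n\le2$ and $\la\ne0$, then either $\ell(\la)=n$, or $\ell(\la)=1$ and $L(\la)\cong\Pi L(\la)$.
\end{proof}

Next we study the space of invariants
\[
W=W(\nu)=\bigl(V^{\otimes d}\otimes L(\nu)\bigr)^{\G_\even},\qquad d=-\textstyle\sum_i\nu_i,
\]
for the $\mf q(2)$-weights $\nu=(1,-2),(1,-3)$ and the $\mf q(3)$-weight $\nu=(1,0,-3)$. It is stable under the operators of Section \ref{sec:casimir}. We have $W=(\C^{1|1})^{\otimes d}\otimes N$, where $N=((\C^n)^{\otimes d}\otimes L(\nu))^{\G_\even}$. By (K2) the $\G_\even$-constituents of $L(\nu)$ all have multiplicity $2$. The table lists their highest weights and the resulting dimensions.
\[
\begin{array}{c|l|c|c}
\nu&\text{constituents}&\dim N&\dim W\\ \hline
(1,-2)&(1,-2),\ (0,-1)&2&4\\
(1,-3)&(1,-3),\ (0,-2)&2&8\\
(1,0,-3)&(1,0,-3),\ (1,-1,-2),\ (0,0,-2),\ (0,-1,-1)&4&16
\end{array}
\]
For $d=2$ let $W_{u,v}$ be the joint generalized eigenspace of $(x_1,x_2)$ with eigenvalues $(u,v)$. For $d=1$ define $W_u$ in the same way.

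\begin{lem}\label{lem:spectrum}
If $d=1$, the only eigenvalue of $x_1^2$ on $W$ is $2$. If $d=2$, the joint eigenvalues of $(x_1^2,x_2^2)$ on $W$ lie in $\{(2,6),(6,2)\}$. All the spaces $W_u$ and $W_{u,v}$ have superdimension zero.
\end{lem}

\begin{proof}
Let $\nu=(1,0,-3)$. Decompose $V\otimes L(\nu)$ by central characters and by generalized eigenvalues of $x^2$. Each non-zero summand contains a singular vector, whose weight is dominant. By Lemma \ref{lem:singular} this weight is $(2,0,-3)$, with $x^2=2$, or $(1,0,-2)$, with $x^2=6$. By (K1), each of them is the only dominant weight with its central character. So it is the highest weight of every composition factor of its summand.

By (K3), $W$ lies in the component of $V\otimes V\otimes L(\nu)$ with central character $\chi_0$. In the $\chi_0$-component of $V\otimes L(2,0,-3)$, singular vectors have weight $(3,0,-3)$ or $(2,0,-2)$, so the only eigenvalue of $x^2$ there is $6$. For $V\otimes L(1,0,-2)$ the possible weights are $(2,0,-2)$ and $(1,0,-1)$, and the only eigenvalue is $2$. This proves the assertion on eigenvalues for $(1,0,-3)$. For $(1,-3)$ delete the middle coordinate throughout. For $(1,-2)$ apply Lemma \ref{lem:singular} once.

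The operator $\bar I$ preserves $W$, has square zero there, and commutes with each $x_k$. Let $h$ be $\theta$ acting in the leftmost copy of $V$. Then $h$ preserves $W$ and $\bar Ih+h\bar I=2$. So the odd differential $\bar I$ is exact on $W$, and hence on each of its summands $W_u$ or $W_{u,v}$.
\end{proof}

For $d=2$ it follows that $\psi$ is defined on $W$. By \eqref{eq:psi2} it maps $W_{u,v}$ to $W_{v,u}$. The operators $c_k$ change the signs of $u$ and $v$ independently.

\begin{lem}\label{lem:structure}
\begin{itemize}
\item[(1)] Each of $W(1,-2)$ and $W(1,-3)$ has an odd linear automorphism that supercommutes with the operators $x_k$, $c_k$ and (for $d=2$) $s$.
\item[(2)] Let $W=W(1,0,-3)$ and $\{u^2,v^2\}=\{2,6\}$. Then $W_{u,v}$ has dimension $(1|1)$, and $x_1,x_2$ act on it by scalars. The spaces $\psi(W_{u,v})$ and $\psi(W_{v,u})$ are lines of opposite parity.
\end{itemize}
\end{lem}

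\begin{proof}
(1) Here $\dim W=2^{d+1}$. Let $U$ be a non-zero joint generalized eigenspace. By Lemma \ref{lem:spectrum} it has dimension at least $2$. Hence it has dimension $(1|1)$, and $W$ is the direct sum of its $2^d$ translates by monomials in the $c_k$. The even operators $x_k$ act on $U$ by scalars. So an odd automorphism of $U$ extends to one of $W$ that supercommutes with all $c_k$ and $x_k$. If $d=2$, then only one of $(2,6)$ and $(6,2)$ occurs, so $\psi=0$. By \eqref{eq:psi} the automorphism then commutes with $s$.

(2) We first show that $\psi\ne0$. Let $\tau$ be the flip of $\C^3\otimes\C^3$, and put
\[
\omega_k=\sum_{i,j}E_{ij}^{(k)}\otimes e_{ji},\qquad \eta_k=\sum_{i,j}E_{ij}^{(k)}\otimes\eb_{ji}\qquad(k=1,2).
\]
These operators act on $N$, and there
\begin{equation}\label{eq:omega}
\omega_1=-(3+\tau),\qquad \eta_1\eta_2+\eta_2\eta_1=\tau\omega_1+\omega_1\tau=-2(3\tau+1).
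\end{equation}
The first identity holds because $E^{(1)}_{ji}+E^{(2)}_{ji}+e_{ji}$ kills $N$. The second comes from $[\eb_{ji},\eb_{lk}]=\delta_{il}e_{jk}+\delta_{jk}e_{li}$. The operators $x_1$ and $sx_1s$ are $\kappa_k\omega_k+J_k\eta_k$ for $k=1$ and $k=2$. Their squares are
\[
\omega_k^2+\eta_k^2+\kappa_kJ_k[\omega_k,\eta_k].
\]
Suppose that $\psi=0$. By \eqref{eq:psi}, $s$ then commutes with $x_1^2$, so these two squares agree. The operators $1$, $\kappa_1J_1$, $\kappa_2J_2$ on $(\C^{1|1})^{\otimes2}$ are linearly independent, so $[\omega_1,\eta_1]=0$ on $N$. By \eqref{eq:omega}, $\eta_1$ commutes with $\tau$. Hence $\eta_2=\tau\eta_1\tau=\eta_1$, and
\[
x_1^2=(3+\tau)^2-(3\tau+1)=9+3\tau .
\]
But $\tau$ has the eigenvalue $1$ on $N$, since $L^0(0,0,-2)$ occurs in $L(1,0,-3)$. So $x_1^2$ has the eigenvalue $12$, contrary to Lemma \ref{lem:spectrum}.

Thus $\psi\ne0$. Let $W^{[2]}$ and $W^{[6]}$ be the generalized eigenspaces of $x_1^2$. As $\psi$ maps each into the other, both are non-zero. So all eight spaces $W_{u,v}$ are non-zero. They have superdimension zero and total dimension $16$. Therefore each has dimension $(1|1)$, and $x_1,x_2$ act on it by scalars. Now \eqref{eq:psi2} gives $\psi^2=0$.

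The contravariant form on $V\otimes V\otimes L(1,0,-3)$ is non-degenerate on $W$, by complete reducibility over $\G_\even$. The flip $s$ is self-adjoint, and so is $x_1$ by \eqref{eq:x}. Hence $W^{[2]}$ and $W^{[6]}$ are orthogonal. By \eqref{eq:psi} the two maps $\psi:W^{[2]}\to W^{[6]}$ and $\psi:W^{[6]}\to W^{[2]}$ are the off-diagonal blocks of $s$. They are therefore adjoint to each other, and so both are non-zero. Since $\psi c_k=c_l\psi$, the map $\psi$ is non-zero on every $W_{u,v}$.

We now have non-zero even maps in both directions between the $(1|1)$-dimensional spaces $W_{u,v}$ and $W_{v,u}$, with composite zero. They cannot both be non-zero on lines of the same parity. This proves the last assertion.
\end{proof}

\begin{prop}\label{prop:example}
We have $\sch L(3,0,-1,1,0,-3)=\pm2$.
\end{prop}

\begin{proof}
Apply Section \ref{sec:levels} with $p=3$, $\mu=(3,0,-1)$ and $\nu=\mu^\dagger=(1,0,-3)$. The zero weight space of $L$ lies in the finite-dimensional $\mf l$-module $L^{(2)}$, so $\sch L^{(2)}$ is the constant $\sch L$. By linear independence of irreducible $\mf l_\even$-characters,
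\[
\sch L=\sdim\,(L^{(2)})^{\mf l_\even}.
\]
We have $(Z^{\otimes2}\otimes T)^{\mf l_\even}=W\otimes W'$, where $W'=W(1,0,-3)$ and, by the twist $\vartheta$, $W$ is another copy of $W(1,0,-3)$ up to parity. Proposition \ref{prop:shap} gives
\begin{equation}\label{eq:sch}
\sch L=\sdim\Theta_2\bigl((W\otimes W')^{G_2}\bigr).
\end{equation}

Put $a=\sqrt2$ and $b=\sqrt6$. By Lemma \ref{lem:structure}(2) there are homogeneous vectors $m_1\in W_{a,b}$ and $m_2\in W_{b,a}$ of opposite parity with $\psi m_1\ne0$ and $\psi m_2\ne0$. Then $m_1,\psi m_2$ is a basis of $W_{a,b}$, and $m_2,\psi m_1$ is a basis of $W_{b,a}$. It follows from \eqref{eq:psi} that the $16$ vectors
\[
c_1^ic_2^js^km_l\qquad(i,j,k\in\{0,1\},\ l\in\{1,2\})
\]
form a basis of $W$. Those with $k=0$ are joint eigenvectors of $x_1,x_2$. Those with $k=1$ are joint eigenvectors modulo the span of the former, since $sm_l\equiv\psi m_l$. Let $\pi_l:W\otimes W'\to W'$ extract the coefficient of $sm_l$. Then
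\[
\pi_1x_1=b\pi_1,\qquad\pi_1x_2=a\pi_1,\qquad\pi_2x_1=a\pi_2,\qquad\pi_2x_2=b\pi_2 .
\]
Consequently
\begin{equation}\label{eq:R}
\pi_1\Theta_2=R(b,a)s'\pi_1,\qquad\pi_2\Theta_2=R(a,b)s'\pi_2,
\end{equation}
where $R(u,v)=(x'_1+u)\,s'\,(x'_1+v)$.

The space $W\otimes W'$ is the direct sum of the eight $G_2$-translates of $(sm_1\otimes W')\oplus(sm_2\otimes W')$. So $(\pi_1,\pi_2)$ maps the eigenspace of any one-dimensional character of $G_2$ bijectively onto $W'\oplus W'$. This applies to the invariants in \eqref{eq:sch}. By Proposition \ref{prop:shap} it also applies to an eigenspace containing their image. As $\pi_1$ and $\pi_2$ have opposite parity, \eqref{eq:sch} and \eqref{eq:R} yield
\begin{equation}\label{eq:diff}
\sch L=\pm\bigl(\sdim\im R(a,b)-\sdim\im R(b,a)\bigr).
\end{equation}

Let $\{u,v\}=\{a,b\}$. The map $s'(x'_1+v)$ gives an exact sequence
\[
0\to\ker(x'_1+v)\to\ker R(u,v)\to Q\to0,\qquad
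Q=\{m\in\ker(x'_1+u)\mid s'm\in\im(x'_1+v)\}.
\]
We have $\ker(x'_1+u)=W'_{-u,-v}\oplus W'_{-u,v}$, and $\im(x'_1+v)$ is the sum of the eigenspaces of $x'_1$ with eigenvalue different from $-v$. Write $m=m_-+m_+$ according to the first decomposition. By \eqref{eq:psi}, the component of $s'm$ with $x'_1$-eigenvalue $-v$ is $\psi m_-$. Hence
\[
Q=\ker(\psi|W'_{-u,-v})\oplus W'_{-u,v}.
\]
All joint eigenspaces have superdimension zero, so $\sdim\im R(u,v)=\sdim\psi(W'_{-u,-v})$. By Lemma \ref{lem:structure}(2) this number is $1$ for one ordering of $\{a,b\}$ and $-1$ for the other. Substituting in \eqref{eq:diff} finishes the proof.
\end{proof}

For $n=5$ we need one more lemma. Its statement is suggested by the crystal combinatorics of \cite{Br}; we give a direct proof.

\begin{lem}\label{lem:nosing}
Suppose that $\la_k=-1$, and that among $\la_1,\dots,\la_{k-1}$ the value $1$ occurs more often than the value $-1$. Then $V\otimes L(\la)$ has no singular vector of weight $\la+\delta_k$.
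\end{lem}

\begin{proof}
Suppose that there is one. If $k<n$, it lies in $V_1\otimes T$ for the cut $p=k$, and over $\mf q(k)$ the module $T$ is a direct sum of copies of $L(\la_1,\dots,\la_k)$ and its parity shift. So we may assume $k=n$. We now use the cut $p=n-1$. The operator $\gamma=\eb_{nn}$ satisfies $\gamma^2=-1$ on $T$ and supercommutes with $\mf q(n-1)$. Let the matrices
\[
\mathsf E=(e_{ij})_{i,j<n},\qquad\bar{\mathsf E}=(\eb_{ij})_{i,j<n},\qquad Y=\gamma\mathsf E+\bar{\mathsf E}
\]
act on $T^{n-1}$. We claim that
\begin{equation}\label{eq:imker}
T^{n-1}=\im Y+\ker Y .
\end{equation}

Let $U$ be the space of vectors $w=\sum_i(v_i\otimes f_i+\bar v_i\otimes g_i)$ killed by $\mf u$, by $e_{nn}$ and by $x$. It is non-zero, because $x^2$ kills our singular vector. For $w\in U$ we have $f_n,g_n\in T$ and $f_i\in L^{(1)}$ for $i<n$. Equations \eqref{eq:sing} hold for $j=n$, and so \eqref{eq:top} gives $f_n=\gamma g_n$. The space $U$ is stable under $\mf q(n-1)$, and under $J$, which replaces $g_n$ by $f_n$. Hence $g_n$ ranges over a non-zero $\mf l$-submodule of $T$, that is, over all of $T$. Consider the map
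\[
L^{(1)}\to T^{n-1}\oplus T^{n-1},\qquad f\mapsto\bigl((e_{in}f)_{i<n},(\eb_{in}f)_{i<n}\bigr).
\]
Applying it to the vectors $f_i$ and using \eqref{eq:sing}, we see that its image contains $(z,-\gamma z)$ for every $z\in T^{n-1}$. On the other hand $L^{(1)}=\sum_j(e_{nj}T+\eb_{nj}T)$, so its image is that of the matrix
\[
F=\begin{pmatrix}\mathsf E+1&\bar{\mathsf E}-\gamma\\ \bar{\mathsf E}-\gamma&\mathsf E-1\end{pmatrix}.
\]
Every element of $T^{n-1}\oplus T^{n-1}$ has the form $(\gamma t,t)+(t',\gamma t')$, and $F$ sends it to
\[
(z,-\gamma z)+(z',\gamma z'),\qquad z=Yt+2t',\quad z'=-\gamma Yt'.
\]
Such an expression determines $z$ and $z'$. This proves \eqref{eq:imker}.

The operator $Y$ preserves each finite-dimensional space $\bigoplus_{i<n}T_{\beta+\delta_i}$. By \eqref{eq:imker} it vanishes on its generalized kernel there. So on each of these spaces the rational function $Y(u-Y^2)^{-1}$ is regular at $u=0$.

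We contradict this by the computation that underlies the Perelomov--Popov formula for the queer Lie superalgebra \cite{GN}. As matrices, $[e_{ij},Y]=[E_{ji},Y]$ and $[\eb_{ij},Y]=-[\gamma E_{ji},Y]$, and the same then holds for every power $Y^m$. Hence
\[
[e_{ij},(Y^m)_{ji}]=(Y^m)_{ii}-(Y^m)_{jj},\qquad
[\eb_{ij},(Y^m)_{ji}]=-\gamma(Y^m)_{ii}+(-1)^m(Y^m)_{jj}\gamma .
\]
Let $D_{i,m}$ be the action of $(Y^m)_{ii}$ on $L(\la)_\la$. This space is killed by $(Y^m)_{ji}$ for $j<i$, and by $e_{ij},\eb_{ij}$ for $j>i$. Expanding $(Y^{m+1})_{ii}=\sum_jY_{ij}(Y^m)_{ji}$, we obtain
\[
D_{i,m+1}=Y_{ii}D_{i,m}-\sum_{i<j<n}[\gamma,D_{j,m}].
\]
On $L(\la)_\la$ we have $Y_{ii}^2=\la_i-\la_i^2$ and $[\gamma,Y_{ii}]=-2\la_i$. By induction, $D_{i,2m}$ is a scalar and $D_{i,2m+1}=D_{i,2m}Y_{ii}$. The recursion also shows that $p_i(u)=\sum_{m\ge0}D_{i,2m}u^{-m-1}$ satisfies
\[
(u+\la_i^2-\la_i)\,p_i(u)=1+2\sum_{i<j<n}\la_jp_j(u).
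\]
Descending induction on $i$ now gives
\[
1+2\sum_{i<n}\la_ip_i(u)=\prod_{i<n}\frac{u+\la_i(\la_i+1)}{u+\la_i(\la_i-1)} .
\]
The $(i,i)$ entry of $Y(u-Y^2)^{-1}$ acts on $L(\la)_\la$ as $p_i(u)Y_{ii}$, and $Y_{ii}\ne0$ there when $\la_i\ne0$. So the left side is regular at $u=0$. By hypothesis the right side has a pole there, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:large}]
Let $n\ge6k$, and let $\la$ consist of $k$ copies of $(3,0,-1,1,0,-3)$ followed by zeros. Proposition \ref{prop:example} and \eqref{eq:product} give $\sch L(\la)=\pm2^k$, and the sign can be changed by applying $\Pi$. This proves the corollary and disproves Conjecture \ref{conj} for all $n\ge6$.

Now suppose that $n\le5$, $\la\ne0$ and $\sch L(\la)\ne0$. By (K4), $\ell(\la)=4$. By Theorem \ref{thm:module}(1), $n=5$. In particular the conjecture holds for $n\le4$. By (K1) and (K4), $\la$ is a permutation of $(a,b,0,-b,-a)$ for some positive integers $a,b$, and $\la$ is the sum of a set $\mathcal I$ of positive roots. So $\la_1\ge0\ge\la_5$. Both inequalities are strict, by \eqref{eq:product} and the case $n=4$. We write $L=L(\la)$ and consider two cases.

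\smallskip
\noindent{\sc Case 1.} \emph{Some negative coordinate precedes a positive one.}
The non-zero coordinates then have signs $+,-,+,-$. Replacing $\la$ by $\la^\dagger$ if necessary, we may assume $\la_2<0$. The only positive root with negative second coordinate is $\delta_1-\delta_2$. Hence $\la_2=-1$ and $\delta_2-\delta_5\notin\mathcal I$, so $\la_5\ge-3$. By \eqref{eq:product} and the case $n=2$ we have $\la_1\ne1$. Therefore $\la_1=-\la_5\in\{2,3\}$.

Apply Proposition \ref{prop:shap} with $p=2$ and $d=\la_1-1\in\{1,2\}$. The module $L^{(d)}$ has the constant supercharacter $\sch L$, and it is a direct sum of finite-dimensional modules over $\gl(2)\subset\mf q(p)$. So $\sch L=\sch\,(L^{(d)})^{\gl(2)}$. Up to parity,
\[
(L^{(d)})^{\gl(2)}\cong\Theta_d\Bigl(\bigl(W(1,-\la_1)\otimes V_2^{\otimes d}\otimes L(\la_3,\la_4,\la_5)\bigr)^{G_d}\Bigr).
\]
The odd automorphism of $W(1,-\la_1)$ from Lemma \ref{lem:structure}(1) commutes with $G_d$ and $\Theta_d$ and preserves weights. Hence $\sch L=0$, a contradiction.

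\smallskip
\noindent{\sc Case 2.} \emph{All positive coordinates precede all negative ones.}
Let $M$ be the component of $V\otimes L$ with the central character of $V$. By Lemma \ref{lem:singular} and (K1), a singular vector of $M$ has weight $\la+\delta_k$ with $\la_k\in\{0,-1\}$. The values $1$ and $-1$ occur equally often in $\la$, and every $1$ precedes every $-1$. So Lemma \ref{lem:nosing} excludes $\la_k=-1$. Thus all singular vectors of $M$ have the weight $\zeta$ obtained by replacing the zero of $\la$ by $1$. Note that $\ell(\zeta)=5$.

It follows that $M$ has no maximal weight other than $\zeta$, so $\mf nM_\zeta=0$. Also $M_\zeta$ is semisimple over $\h$. Each of its irreducible summands generates a highest weight module whose maximal proper submodule contains no singular vector, and hence is zero. So $U(\G)M_\zeta$ is semisimple. Since $M$ is self-dual up to parity, all its irreducible quotients have highest weight $\zeta$, and so $M=U(\G)M_\zeta$. We conclude that $M$ is a direct sum, possibly empty, of copies of $L(\zeta)$ and $\Pi L(\zeta)$.

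For a weight module $H$ over $\G$, let $\DS(H)$ be the homology of $\eb_{11}$ on the kernel of $e_{11}$. It is a module over the subalgebra $\mf q(4)$ on the indices $2,\dots,5$, and $V'=\DS(V)$ is the natural $\mf q(4)$-module. We use two standard properties of this functor (see \cite[Section 3 and Appendix]{GS}). First, $\DS(V\otimes H)\cong V'\otimes\DS(H)$. Second, each central element of $U(\G)$ acts on $\DS(H)$ as a central element of $U(\mf q(4))$ that does not depend on $H$.

The operator $\partial$ of Lemma \ref{lem:partial} commutes with $e_{11}$ and satisfies $[\partial,\eb_{11}]=1$. Hence $\DS(M)=0$. On the other hand, $\DS(L)$ is a subquotient of one level of $L$ for the cut $p=1$. So it is a module of finite length in the category $\mathcal O$ of $\mf q(4)$, and $\sch\DS(L)=\sch L\ne0$. By the case $n=4$ it has a one-dimensional composition factor. Thus $V'$ is a composition factor of $\DS(V\otimes L)$. The center of $U(\G)$ acts on this factor by the central character of $V$, so the factor occurs in $\DS(M)$. This contradiction completes the proof.
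\end{proof}

\begin{rem}
The parity asymmetry in Lemma \ref{lem:structure}(2) was suggested by the extension quiver of the principal block of finite-dimensional $\mf q(3)$-modules, due to N.~Grantcharov and Serganova \cite{GrS}. That quiver contains the cycle
\[
L(1,0,-1)\to L(0)\to L(2,0,-2)\to\Pi L(0)\to L(1,0,-1),
\]
whose two halves pass through trivial modules of opposite parity. Our proofs do not rely on it. We do not obtain a formula for $\sch L(\la)$ in general. By (K4) and Theorem \ref{thm:module}(1), a non-zero value requires $\ell(\la)$ to be a multiple of $4$ smaller than $n$.
\end{rem}

\end{document}
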